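\documentclass{amsart}
\usepackage{amssymb}

\def\BT{B\"acklund transformation}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Bg{\mathcal B}
\def\Eg{\mathcal E}
\def\a{\alpha}
\def\l{\lambda}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[B\"acklund transformations]
  {B\"acklund transformations for the Mumford systems: a~classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Integrable systems, B\"acklund transformations, compatible Poisson brackets}

\begin{abstract}
Kuznetsov and Vanhaecke obtained \BT s of the Mumford systems by translating each
Jacobian over a point of its spectral curve, and proved that these maps are Poisson
when the abscissa of the point is a Casimir. We show that the exact condition is that
the point stays on a fixed plane curve, which may be any algebraic curve, and that the
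resulting maps have the spectrality property. Our main result is that this larger
family is complete. In genus at least $4$, every algebraic \BT, with any number of
values, which preserves the standard family of compatible Poisson brackets has an
iterate which is a product of these maps and their inverses. In genus at least $7$ it
suffices that two brackets are preserved. In genus $2$ completeness fails: we construct
exceptional transformations from the lines on del Pezzo surfaces of degree one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Since the work of Veselov \cite{Ves}, a \BT\ of a finite-dimensional integrable system
is understood to be a Poisson map, usually multi-valued, which preserves the integrals.
Kuznetsov and Sklyanin \cite{KS} noticed that the parameter of such a map and its
conjugate variable are the coordinates of a point on the spectral curve, and called
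this \emph{spectrality}. Kuznetsov and Vanhaecke \cite{KV} took the point as the input
of a construction. For the Mumford system, whose spectral curves are $y^2=f(x)$, they
choose a point $P=(\l_f,\mu_f)$ on every curve and translate its Jacobian over
$[P-\infty]$. This system has a family of compatible brackets
$\{\cdot\,,\cdot\}^\varphi$, indexed by polynomials $\varphi$, and they prove that the
translation preserves one of them as soon as $\l_f$ is a Casimir of it.

Related constructions are known for Gaudin magnets \cite{HKR}, for Lax matrices of
higher rank \cite{Fed} and in the $r$-matrix formalism \cite{Skl}. Tsiganov \cite{Tsi}
has added maps which come from divisor arithmetic, such as doubling, which multiplies
the bracket by a constant. All these papers construct transformations. As far as we
know, it has not been determined which multi-valued transformations exist.

For a single bracket no short list can be expected. The difference of any two
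Lagrangian multisections defines a \BT, and these depend on arbitrary functions of $g$
variables, $g$ being the genus. The maps of \cite{KV} with constant $\l$ have a much
stronger property: they preserve all the brackets at once. In this paper we classify
the algebraic maps with this property, for both the odd and the even Mumford system.
We fix the values of the common Casimirs of the brackets under consideration, and we
prove the following.
\begin{enumerate}
\item The translation over $[P-\infty]$ preserves the brackets if and only if $P$ is an
  intersection point of the spectral curve with a fixed algebraic curve $Z$ in the
  $(x,y)$-plane. We call these maps \emph{elementary}. Those of \cite{KV} correspond
  to vertical lines $Z$.
\item When $Z$ moves in a one-parameter family, the elementary maps have the
  spectrality property.
\item (\emph{Main theorem}.) \emph{Let $k\geq1$ and $g+k\geq8$. Every algebraic map
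  which preserves the integrals and the brackets with $\deg\varphi\leq k$ is a
  translation, and some iterate of it is a product of elementary maps and their
  inverses. Conversely, every algebraic translation with such an iterate preserves
  these brackets.}
\item In genus $2$ there are algebraic translations which preserve all the brackets and
  have no such iterate.
\end{enumerate}
The brackets of \cite{KV} correspond to $k=g$, so the main theorem applies to them for
all $g\geq4$. For $g\geq7$ it applies to the pair $\varphi=1$, $\varphi=x$. Nothing is
assumed about the number of values of the map or about the form of a Darboux matrix.

As an example of (1), take for $Z$ a horizontal line $y=c\neq0$, and let $\l$ be any
root of $f(\l)=c^2$. For the odd Mumford system, with Lax matrix
$L=\left(\begin{smallmatrix}v&w\\u&-v\end{smallmatrix}\right)$, the translation is given
by the formula of \cite{KV},
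\begin{equation*}
  L\mapsto MLM^{-1},\qquad
  M=\begin{pmatrix}\beta&x-\l+\beta^2\\1&\beta\end{pmatrix},\qquad
  \beta=\frac{c-v(\l)}{u(\l)}\,.
\end{equation*}
This map preserves every bracket, although $\l$ is a Casimir of none of them. No
iterate of it is a product of maps with constant $\l$.

The proof of (3) starts from a linear system of differential equations for the
Abel--Jacobi image of the translation vector. This system forces the branch locus of
the map to consist of hyperplanes and of hypersurfaces along which the spectral curve
touches a fixed curve. Near the latter, the change of the translation vector under
monodromy is an integral with an unknown kernel. A scaling limit and a Mellin transform
show that only one kernel is compatible with algebraicity, namely that of an elementary
map.

Several ingredients are classical. For the relation between symplectic translations and
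Lagrangian sections see \cite{DM}, and for the description of compatible brackets by
Poisson surfaces, which makes (1) natural, see \cite{Van,HH}. The linear system is of
the type which John \cite{John} found for integrals over lines. The use of monodromy
against the algebraicity of such integrals is surveyed in \cite{ABKVY}. The bound
$g+k\geq8$ comes from the known fact that the Burau representation at a non-trivial
root of unity has infinite image on seven or more strands \cite{McM}; we include a
proof of the version that we need.

\section{The Mumford systems}

\subsection{Translations on the Jacobians}\label{setup}
Let $g\geq2$, and let $n=2g+1$ (odd case) or $n=2g+2$ (even case). We write $V_d$ for
the space of polynomials of degree at most $d$. The phase space $M_g$ consists of the
triples $(u,v,w)$, where $u$ and $w$ are monic of degrees $g$ and $n-g$, and
$v\in V_{g-1}$. The integrals are the coefficients of $f=\chi(u,v,w)=uw+v^2$. We denote
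by $\Gamma_f$ the completed curve $y^2=f(x)$, and by $\infty$, $\infty'$ its points at
infinity, which coincide in the odd case. If $x_1,\dots,x_g$ are the roots of $u$ and
$y_i=v(x_i)$, then the divisor $\sum(x_i,y_i)$ identifies a generic fiber
$\chi^{-1}(f)$ with an open part of $\Jac(\Gamma_f)$, see \cite{Mum,Van}.

For each non-zero $\varphi\in V_{n-g}$ there is a bracket $\{\cdot\,,\cdot\}^\varphi$
whose generic symplectic leaves are open parts of the sets
$\chi^{-1}(f+\varphi V_{g-1})$, with symplectic form
\begin{equation}\label{form}
  \Omega_\varphi=\sum_{i=1}^g\frac{dy_i\wedge dx_i}{\varphi(x_i)}\,.
\end{equation}
For $\deg\varphi\leq g$ these are the brackets of \cite{KV,Van}; for the larger family
see \cite{Bue}. We only use the description just given. We fix $k$ with
$1\leq k\leq n-g$ and a monic polynomial $f_0$ of degree $n$, and we put
\begin{equation*}
  m=g+k-1,\qquad A=f_0+V_m.
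\end{equation*}
Then $\chi^{-1}(A)$ is a level set of the common Casimirs of the brackets with
$\varphi\in V_k$. By a \emph{\BT} we mean a local biholomorphism of $\chi^{-1}(A)$,
given by algebraic functions, which preserves $\chi$ and all these brackets. Analytic
continuation turns it into a finitely-valued map. Iterates and products are formed with
fixed branches.

By a \emph{section} we mean an algebraic, in general multi-valued, map
$s:f\mapsto s(f)\in\Jac(\Gamma_f)$ on $A$, that is, a point of the generic Jacobian
over the algebraic closure of $\C(A)$. A \emph{logarithm} of $s$ is the linear form
\begin{equation*}
  \nu(p)=\int\frac{p(x)\,dx}y\,,\qquad p\in V_{g-1},
\end{equation*}
where we integrate over a chain whose boundary represents $s(f)$. It is a local
holomorphic function of $f$, defined up to periods. For $q\in V_m$ let $\partial_q$ be
the derivative on $A$ in the direction $q$. We abbreviate $\partial_i=\partial_{x^i}$
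and $\nu_j=\nu(x^j)$. If $s$ is represented by $\sum n_r(\l_r,\mu_r)$, with
$\mu_r\neq0$, plus a divisor at infinity, then
\begin{equation}\label{deriv}
  \partial_q\nu(p)=\sum_r n_r\frac{p(\l_r)\,\partial_q\l_r}{\mu_r}
   -\frac12\int\frac{pq\,dx}{y^3}\,.
\end{equation}

\subsection{Poissonicity}\label{poisson}
We show that \emph{the \BT s are exactly the translations over the sections whose
logarithms satisfy}
\begin{equation}\label{H}
  \partial_{i+1}\nu_j=\partial_i\nu_{j+1},\qquad 0\leq i<m,\quad 0\leq j<g-1.
\end{equation}
Notice that (\ref{H}) says that $\partial_q\nu(p)$ depends only on the product $pq$.

On a leaf we write $f=f_1+\varphi\sum_{j<g}h_jx^j$, and we put
$\theta_j=\sum_i\int_\infty^{(x_i,y_i)}x^jdx/y$. For fixed $x_i$ the matrix
$\partial\theta_j/\partial h_l$ is symmetric, so that (\ref{form}) becomes
\begin{equation*}
  \Omega_\varphi=\frac12\sum_jdh_j\wedge\sum_i\frac{x_i^j\,dx_i}{y_i}
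   =\frac12\sum_jdh_j\wedge d\theta_j.
\end{equation*}
A map which preserves $\chi$ has the form $\theta_j\mapsto\theta_j+\nu_j$. It preserves
$\Omega_\varphi$ if and only if $\sum dh_j\wedge d\nu_j=0$. This means that $\nu$ does
not depend on $\theta$, so that the map is a translation, and that
\begin{equation}\label{sym}
  \partial_{\varphi p}\nu(q)=\partial_{\varphi q}\nu(p),\qquad p,q\in V_{g-1}.
\end{equation}
Clearly (\ref{H}) implies (\ref{sym}) for all $\varphi\in V_k$. Conversely, write $i<m$
as $r+l$ with $0\leq r<k$ and $0\leq l<g$. Using (\ref{sym}) for $\varphi=x^{r+1}$ and
then for $\varphi=x^r$ we find
$\partial_{r+1+l}\nu_j=\partial_{r+1+j}\nu_l=\partial_{r+l}\nu_{j+1}$, which is
(\ref{H}).

We denote by $\Bg$ the group of sections which satisfy (\ref{H}). By (\ref{deriv}) the
periods satisfy (\ref{H}), and $[\infty'-\infty]\in\Bg$. The group $\Bg$ is stable under
analytic continuation, and it contains a section as soon as it contains a non-zero
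multiple of it.

\subsection{\BT s from plane curves}\label{curves}
Let $P=(\l,\mu)$ be a point of $\Gamma_f$ which depends algebraically on $f$. We claim
that \emph{$[P-\infty]$ belongs to $\Bg$ if and only if $P$ lies on an algebraic curve
$Z\subset\C^2$ which is independent of $f$}.

If $\mu\equiv0$ both conditions hold, because $2[P-\infty]=[\infty'-\infty]$. Otherwise
(\ref{deriv}) turns (\ref{H}) into $\partial_{i+1}\l=\l\,\partial_i\l$. This says that
$d\l$ is proportional to the one-form $\mathrm{ev}_\l:q\mapsto q(\l)$. Since
$2\mu\,d\mu=\mathrm{ev}_\l+f'(\l)\,d\l$, it is equivalent to $d\l\wedge d\mu=0$, which
proves the claim. The same computation, with (\ref{sym}) in place of (\ref{H}), shows
that the translation preserves one given bracket if and only if $d\l\wedge d\mu$
vanishes on its leaves. The sufficient condition of \cite{KV} is that $d\l$ vanishes on
them.

We denote by $\Eg\subset\Bg$ the group generated by these \emph{elementary} sections
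$[P-\infty]$. It contains $[\infty'-\infty]$. We will need the following property:
\emph{if $S\subset A$ is an irreducible hypersurface which is not a hyperplane, then the
monodromy $\sigma$ around $S$ satisfies $\sigma^2=1$ on $\Eg$}.

Indeed, we may take $Z$ irreducible, and view $P$ as a zero of the function $y^2-f(x)$
on the smooth complete model of $Z$. When $f$ tends to a generic point of $S$, the point
$P$ has a limit on this model. The limit cannot be constant along $S$, because the order
of $y^2-f(x)$ at a given point exceeds its generic value only on an affine subspace of
$A$. So the limit is a generic point of $Z$. If $Z$ is a vertical line it follows that
$\sigma P=P$. Otherwise $x$ is a local coordinate on $Z$, we have $y^2=z(x)$ on $Z$, and
$\l$ is a root of $f-z$. Since $m\geq2$, triple roots occur only in codimension two, and
so $\sigma^2P=P$.

For the line $y=c\neq0$, the monodromy around the hypersurface where $f-c^2$ has a
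double root interchanges two nearby points. Their difference is non-zero and tends to
zero, so it has infinite order. The sections with constant $\l$ branch only along
hyperplanes. This proves the statement made about the example in the introduction.

\subsection{Spectrality}
We fix $\varphi$ and a leaf. Let $(\xi,\eta)$ be any local Darboux coordinates on the
plane, with $\xi$ algebraic, so that $y\,dx/\varphi(x)=\eta\,d\xi+d\Psi$ for some
function $\Psi$. Let $P$ be a transversal intersection point of $\Gamma_f$ with the
curve $\xi=c$. The corresponding elementary map sends the points $P_i=(x_i,y_i)$ to
points $\tilde P_i=(\tilde x_i,\tilde y_i)$. As in the Hamilton--Jacobi interpretation
of spectrality \cite{RZ}, we consider
\begin{equation*}
  F=\sum_{i=1}^g\int_{\tilde P_i}^{P_i}\frac{y\,dx}{\varphi}
    +\int_\infty^P\frac{y\,dx}\varphi-\Psi(P).
\end{equation*}
The last integral is made convergent by subtracting, near $\infty$, the same integrand
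for one fixed curve of the leaf. We let both the point of the leaf and $c$ vary. A
variation $\varphi p$ of $f$ changes the integrand by $p\,dx/2y$. By Abel's theorem this
contributes nothing to $dF$, for a suitable choice of the paths. Only the end points
contribute, and
\begin{equation*}
  dF=\sum_{i=1}^g\left(\frac{y_i\,dx_i}{\varphi(x_i)}
   -\frac{\tilde y_i\,d\tilde x_i}{\varphi(\tilde x_i)}\right)+\eta(P)\,dc.
\end{equation*}
Thus $F$ generates the map, and the variable conjugate to $c$ is $\eta(P)$. In other
words, \emph{the parameter and its conjugate are the $(\xi,\eta)$-coordinates of a point
of the spectral curve}. For $(\xi,\eta)=(x,y/\varphi(x))$ this is the spectrality
property of \cite{KS,KV}.

\section{Completeness of the construction}\label{complete}

In this section we assume that $m\geq7$, that is, $g+k\geq8$. We prove that
\begin{equation}\label{main}
  \text{\emph{every element of $\Bg$ has a positive multiple in $\Eg$.}}
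\end{equation}
By Paragraphs \ref{poisson} and \ref{curves} this gives the main theorem.

\subsection{Branching of sections}\label{branch}
Let $s\in\Bg$, let $S\subset A$ be an irreducible hypersurface, and let $t$ be a local
equation of $S$ at a generic point $f_*$. The curve $\Gamma_{f_*}$ is smooth, or
irreducible with one node. We use the following fact \cite[\S\S7.4, 9.7]{BLR}. For a
flat projective family of curves over a discrete valuation ring, with smooth generic
fiber and such a special fiber, $\Pic^0$ is the identity component of the N\'eron model.
Hence every section of the generic Jacobian has a positive multiple which extends to
$\Pic^0$.

We apply this on a finite cover of $A$ on which $s$ is single-valued. Near $f_*$ this
cover is obtained by adjoining a root $t^{1/d}$. The exponential map
$V_{g-1}^*\to\Pic^0(\Gamma_f)$ is a surjective local isomorphism which depends
holomorphically on $f$, also at the nodal curves. So, after replacing $s$ by a multiple,
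$s$ has a logarithm which is holomorphic in $t^{1/d}$ and in the coordinates along $S$.
If $\sigma$ is the monodromy around $S$, then $\a=\sigma s-s\in\Bg$ has a logarithm of
the form
\begin{equation}\label{van}
  \nu=\sum_\beta t^\beta\nu^{(\beta)},\qquad
  \beta>0,\quad\beta\in\tfrac1d\Z\setminus\Z,
\end{equation}
with coefficients which are holomorphic on $S$ near $f_*$. We say that a section with a
logarithm of this form \emph{vanishes along $S$}. Since the exponential map is injective
near zero, this logarithm is unique, and the section has infinite order unless $\nu=0$.

Suppose that $\a\in\Bg$ is non-zero and vanishes along $S$, and let $\beta$ be the
smallest exponent which occurs in (\ref{van}). The coefficient of $t^{\beta-1}$ in
(\ref{H}) gives
\begin{equation*}
  \partial_{i+1}t\cdot\nu^{(\beta)}_j=\partial_it\cdot\nu^{(\beta)}_{j+1}
  \qquad\text{on }S.
\end{equation*}
So all pairs $(\partial_it,\partial_{i+1}t)$ and
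$(\nu^{(\beta)}_j,\nu^{(\beta)}_{j+1})$ are multiples of one non-zero pair. This means
that $dt$ and $\nu^{(\beta)}$ are both proportional to evaluation at one point
$a\in\C\cup\{\infty\}$, which depends rationally on $f\in S$. Here evaluation at
$\infty$ is the coefficient of $x^m$ on $V_m$ and on $A$, and the coefficient of
$x^{g-1}$ on $V_{g-1}$.

If $a$ is constant then $S$ is a hyperplane $f(a)=c$. If not, then on $S$ we have
$d(f(a))=\mathrm{ev}_a+f'(a)\,da=f'(a)\,da$. Hence there is an algebraic function $z$
such that $f(a)=z(a)$ and $f'(a)=z'(a)$ for $f\in S$, and we call $S$ a \emph{tangency
hypersurface}. The case $z=0$, which gives the discriminant, is included. Since triple
roots of $f-z$ occur in codimension two, for $f$ near $f_*$ the function $f-z$ has a
non-degenerate critical point, which we again denote by $a$. We write
\begin{equation}\label{coord}
  f(x)-z(x)=t+\sum_{i\geq2}b_i(x-a)^i,\qquad b_2\neq0.
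\end{equation}
Then $(a,t,b_2,\dots,b_m)$ are algebraic local coordinates on $A$, and $S$ is given by
$t=0$. The $b_i$ with $i>m$ are Taylor coefficients of $f_0-z$, so they depend on $a$
only.

In Paragraphs \ref{integral}--\ref{kernel} we prove that \emph{an element $\a$ of $\Bg$
which vanishes along a tangency hypersurface has a positive multiple in $\Eg$}.

\subsection{An integral representation}\label{integral}
Let $x_\pm$ be the two roots of $f-z$ near $a$. We show that there are functions
$c_\gamma$, holomorphic on a common disc, such that the logarithm (\ref{van}) of $\a$ is
given, as a formal series in $t$, by
\begin{equation}\label{rep}
  \nu(p)=\sum_\gamma\int_{x_-}^{x_+}p(x)\,c_\gamma(x)\,(f(x)-z(x))^\gamma\,dx.
\end{equation}
Here $\gamma=\beta-\frac12>-\frac12$, with $\beta$ as in (\ref{van}).

Let $D_i$ be the derivative in the direction $(x-a)^i$. From (\ref{coord}) we have
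$D_0=\partial/\partial t$ and $D_i=\partial/\partial b_i$ for $i\geq2$. The vector field
$D_1$ has coefficients which are independent of $t$, with $D_1t=0$ and
$D_1a=-1/(2b_2)$. For $N_0=\nu(1)$ and $N_1=\nu(x-a)$ the system (\ref{H}) gives
\begin{equation}\label{transport}
  D_{i+1}N_0=D_iN_1+(D_ia)N_0,\qquad 0\leq i<m.
\end{equation}
The leading term of $\nu(p)$ has the form $Kp(a)t^\beta$, so $N_1$ has no term in
$t^\beta$. The coefficient of $t^\beta$ in (\ref{transport}), for $i\geq1$, gives
$\partial K/\partial b_2=-K/(2b_2)$ and $\partial K/\partial b_i=0$ for $i\geq3$. Hence
$K$ is $(-b_2)^{-1/2}$ times a function of $a$.

On the other hand, each integral in (\ref{rep}) satisfies (\ref{H}). For $\gamma>1$ this
follows by differentiation under the integral sign, and for $\gamma>-1$ by analyticity
in $\gamma$. The substitution $f-z=t-\tau^2$ shows that the integral is
$t^{\gamma+1/2}$ times a power series in $t$. Its coefficients are polynomials in
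$(-b_2)^{-1/2},b_3,\dots,b_m$, and its leading term is
\begin{equation*}
  \mathrm B(\tfrac12,\gamma+1)\,c_\gamma(a)\,p(a)\,(-b_2)^{-1/2}\,t^{\gamma+1/2},
\end{equation*}
where $\mathrm B$ is Euler's beta function. So we can remove the leading term of $\nu$
by subtracting one such integral. The difference is again a solution of (\ref{H}) of the
form (\ref{van}), to which the same arguments apply, and (\ref{rep}) follows by
induction.

\subsection{A scaling limit}\label{limit}
We now use that $\a$ is algebraic. We will specialize parameters several times, by the
following remark. If a formal series satisfies a polynomial equation and its
coefficients are holomorphic in a parameter $\epsilon$ at $\epsilon=0$, then its value
at $\epsilon=0$ is algebraic as well: divide the equation by the largest possible power
of $\epsilon$ and put $\epsilon=0$.

We fix $a$ in the disc, and we write $z_0=z(a)$ and $c_\gamma=c_\gamma(a)$. For
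\begin{equation*}
  Q(X)=t+Q_2X^2+\dots+Q_mX^m,\qquad Q_2\neq0,
\end{equation*}
let $X_\pm$ be the two roots which tend to $0$ with $t$, and put
\begin{equation*}
  I_\gamma(Q)=\int_{X_-}^{X_+}Q(X)^\gamma\,dX,\qquad
  N(Q)=\sum_\gamma c_\gamma I_\gamma(Q),\qquad
  G(\zeta)=\sum_\gamma c_\gamma\zeta^\gamma.
\end{equation*}
For the moment $N$ and $G$ are formal series.

Consider $x_1,\dots,x_g$ as independent variables, and define
$\tilde x_i=x_i+O(t^{1/d})$ by
\begin{equation}\label{abel}
  \sum_{i=1}^g\int_{x_i}^{\tilde x_i}\frac{(x-a)^j\,dx}{\sqrt{f(x)}}
  =\nu((x-a)^j),\qquad 0\leq j<g.
\end{equation}
The implicit function theorem applies, because the Jacobian determinant is a Vandermonde
determinant divided by $\prod\sqrt{f(x_i)}$. By Abel's theorem, (\ref{abel}) describes
the translation over $\a$, so the $\tilde x_i$ are algebraic functions of $t$, the $b_i$
and the $x_i$. By (\ref{rep}), their coefficients as series in $t^{1/d}$ are rational
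functions of the $b_i$, the $x_i$, $\sqrt{-b_2}$ and the $\sqrt{f(x_i)}|_{t=0}$. The
polynomial equations which they satisfy are therefore formal identities, in which we may
substitute
\begin{equation*}
  b_i=\epsilon^{-i}Q_i\quad(2\leq i\leq m),\qquad x_i=a+\epsilon X_i,\qquad
  \tilde x_i=a+\epsilon\tilde X_i.
\end{equation*}
Then $f(a+\epsilon X)=z_0+Q(X)+O(\epsilon)$. After division by $\epsilon^{j+1}$,
equation (\ref{abel}) reads
\begin{equation*}
  \sum_{i=1}^g\int_{X_i}^{\tilde X_i}\frac{X^j\,dX}{\sqrt{f(a+\epsilon X)}}
  =\sum_\gamma\int X^jc_\gamma(a+\epsilon X)
   \Bigl(Q(X)+\sum_{i>m}b_i\epsilon^iX^i\Bigr)^\gamma dX,
\end{equation*}
the last integrals being taken between the two small roots. All coefficients of these
series are holomorphic at $\epsilon=0$, and the Jacobian determinant does not vanish
there. So the coefficients of the $\tilde X_i$ are holomorphic at $\epsilon=0$. Taking
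$\epsilon=0$ and $j=0$ we obtain
\begin{equation}\label{model}
  N(Q)=\sum_{i=1}^g\int_{X_i}^{\tilde X_i}\frac{dX}{\sqrt{z_0+Q(X)}}\,,
\end{equation}
where the $\tilde X_i$ are algebraic in the $X_i$ and the coefficients of $Q$. We draw
two conclusions from this formula.

First we specialize to $Q=t-X^2$ and to generic constants $X_i$. On the conic
$Y^2=z_0+t-X^2$ we have $dX/Y=-\mathrm i\,d\log(Y+\mathrm iX)$, where
$\mathrm i=\sqrt{-1}$. Hence
\begin{equation}\label{ell}
  \ell(t):=N(t-X^2)=\sum_\gamma\mathrm B(\tfrac12,\gamma+1)\,c_\gamma t^{\gamma+1/2}
  =-\mathrm i\log\Phi(t),
\end{equation}
where $\Phi$ is an algebraic function. In particular the series $\ell$ converges, hence
so does $G$, and $N(Q)=\int_{X_-}^{X_+}G(Q(X))\,dX$.

Second, let $\Theta=(z_0+t)\,\partial/\partial t+\sum Q_i\,\partial/\partial Q_i$. The
operator $\Theta+\frac12$ annihilates the integrand in (\ref{model}), so that
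\begin{equation}\label{E}
  E(Q):=(\Theta+\tfrac12)N(Q)
  =\sum_{i=1}^g\frac{\Theta\tilde X_i}{\sqrt{z_0+Q(\tilde X_i)}}\,.
\end{equation}
It follows that \emph{$E$ is an algebraic function of the coefficients of $Q$}.

\subsection{A transcendence property}\label{burau}
The integral $I_\gamma$ extends meromorphically in $\gamma$, with poles at most at the
negative integers, and $\partial I_\gamma/\partial t=\gamma I_{\gamma-1}$. We show that
\emph{for $m\geq7$ and $\gamma\in\Q\setminus\Z$ the function $I_\gamma(Q)$ is not
algebraic}. This is the only place where the full assumption on $m$ is used.

To begin with, $I_\gamma\not\equiv0$. Indeed, its $r$-th derivative with respect to
$Q_4$ at $Q=1-X^2$ is
$\gamma(\gamma-1)\cdots(\gamma-r+1)\,\mathrm B(2r+\frac12,\gamma-r+1)$, which is non-zero
for large $r$.

Suppose that $I_\gamma$ is algebraic. Since it is invariant under translations of $X$,
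it is then algebraic as a function of an arbitrary polynomial $Q$ of degree $m$. We
continue it to a neighborhood of a polynomial with real roots $r_1<\dots<r_m$. Up to
constant factors the functions $e_i=\int_{r_i}^{r_{i+1}}Q^\gamma dX$, $1\leq i<m$, are
branches of $I_\gamma$, so they are non-zero. Put $\omega=\exp(2\pi\mathrm i\gamma)$,
and let $\sigma_i$ be the continuation along the half twist of $r_i$ and $r_{i+1}$. When
these roots come together, $e_i$ is the power $\gamma+\frac12$ of the critical value
between them, times a holomorphic function. Moreover, the half twist prolongs each
adjacent path by a copy of $[r_i,r_{i+1}]$. Therefore
\begin{equation*}
  \sigma_ie_i=-\omega e_i,\qquad
  \sigma_ie_{i\pm1}=e_{i\pm1}+\kappa_{i}^{\pm}e_i,\qquad
  \sigma_ie_j=e_j\quad(|i-j|>1),
\end{equation*}
where each $\kappa_i^\pm$ is, up to sign, a power of $\omega$.

By assumption the $\sigma_i$ generate a finite group of linear maps of the span of the
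$e_i$. The norm of $1-\omega$ is a non-zero integer. After applying an automorphism of
$\C$ to the matrices of the $\sigma_i$ and to the coordinates of the $e_i$, we may
therefore assume that $|1-\omega|\geq1$, that is, $|1+\omega|\leq\sqrt3$. For an
invariant positive definite Hermitian form we have
\begin{equation*}
  \sigma_ie=e-(1+\omega)\frac{\langle e,e_i\rangle}{\langle e_i,e_i\rangle}\,e_i.
\end{equation*}
It follows that $\omega\neq-1$ and that all $e_i$ have the same length, say $1$. Their
Gram matrix is tridiagonal, with off-diagonal entries of modulus $1/|1+\omega|$. Its
smallest eigenvalue is
\begin{equation*}
  1-\frac{2\cos(\pi/m)}{|1+\omega|}\leq1-\frac{2\cos(\pi/7)}{\sqrt3}<0,
\end{equation*}
which is impossible for a Gram matrix.

\subsection{Branching along tangency hypersurfaces}\label{kernel}
We can now determine $G$. We take $Q$ real and close to $1-X^2$, and we study (\ref{E})
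at the multiples $TQ$, where it reads
\begin{equation}\label{ET}
  E(TQ)=\Bigl(T\frac\partial{\partial T}+\frac12
   +\frac{z_0}T\frac\partial{\partial t}\Bigr)N(TQ),\qquad
  N(TQ)=\int_{X_-}^{X_+}G(TQ(X))\,dX.
\end{equation}
Since $E$ is algebraic, the coefficients of its Puiseux expansions at $T=0$ and at
$T=\infty$ are algebraic functions of $Q$.

We first look at $T=0$, where $N(TQ)=\sum c_\gamma T^\gamma I_\gamma(Q)$. Suppose that
$c_\gamma\neq0$ for some $\gamma\notin\Z$, and take the smallest such $\gamma$. If
$z_0\neq0$, the coefficient of $T^{\gamma-1}$ in $E(TQ)$ is
$z_0\gamma c_\gamma I_{\gamma-1}(Q)$. If $z_0=0$, the coefficient of $T^\gamma$ is
$(\gamma+\frac12)c_\gamma I_\gamma(Q)$. Both contradict Paragraph \ref{burau}. Hence $G$
is holomorphic at $0$.

Next we continue $G$ to infinity. Termwise integration in (\ref{ell}) gives Abel's
inversion formula
\begin{equation*}
  G(\zeta)=\frac1\pi\int_0^\zeta\frac{\ell'(t)\,dt}{\sqrt{\zeta-t}}\,.
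\end{equation*}
The function $\ell'=-\mathrm i\Phi'/\Phi$ is algebraic and is $O(1/t)$ at infinity. We
choose a ray from $0$ which meets no other singular point of $\ell'$. Then $G$ continues
analytically along this ray. We split the integral at a fixed point far out on the ray,
insert the Puiseux series of $\ell'$ in the outer part, and expand
$(1-t/\zeta)^{-1/2}$ in both parts. This gives, for large $\zeta$, a convergent
expansion of $G$ in terms $\zeta^{-\rho}$ and $\zeta^{-\rho}\log\zeta$, where the
$\rho\geq\frac12$ are rational with bounded denominator. The function
\begin{equation*}
  H(\zeta)=(z_0+\zeta)G'(\zeta)+\tfrac12G(\zeta)
\end{equation*}
is also holomorphic at $0$ and has an expansion of the same kind. We claim that $H=0$.

For a function $h$ on the ray we write $\hat h(\rho)=\int_0^\infty T^{\rho-1}h(T)\,dT$.
We use this for $\operatorname{Re}\rho<\frac12$, the part of the integral near $0$ being
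defined by meromorphic continuation. By Fubini's theorem the transform of $N(TQ)$ is
$\hat G(\rho)I_{-\rho}(Q)$. We may differentiate this with respect to $t$. Indeed, after
$[X_-,X_+]$ has been mapped affinely onto $0\leq\tau\leq1$, the polynomial $Q$ is
$\tau(1-\tau)$ times a positive function, so the derivative involves only $G(\zeta)$ and
$\zeta G'(\zeta)$, which obey the same bounds. From (\ref{ET}) we obtain
\begin{equation}\label{mellin}
  \hat E(\rho)=\Bigl((\tfrac12-\rho)\hat G(\rho)+z_0(1-\rho)\hat G(\rho-1)\Bigr)
   I_{-\rho}(Q)=\hat H(\rho)\,I_{-\rho}(Q).
\end{equation}
The expansions at infinity continue both sides meromorphically to all $\rho$. A term
$T^{-\rho_0}$ produces a simple pole at $\rho_0$, and a term $T^{-\rho_0}\log T$ a double
pole. Since $E$ is algebraic, $\hat E$ has only simple poles, and their residues are
algebraic in $Q$.

If $H\neq0$, then $\hat H$ has a pole at some rational $\rho_0\geq\frac12$. Suppose that
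$\rho_0$ is an integer. Then $I_{-\rho}(1-X^2)=\mathrm B(\frac12,1-\rho)$ also has a pole
at $\rho_0$, so that $\hat E$ has a multiple pole for $Q=1-X^2$, which is impossible.
Suppose that $\rho_0$ is not an integer. Since $I_{-\rho_0}\not\equiv0$, the pole of
$\hat H$ must be simple. Taking residues in (\ref{mellin}) we find that $I_{-\rho_0}$ is
algebraic, contrary to Paragraph \ref{burau}. This proves the claim.

It follows that $G(\zeta)=c\,(z_0+\zeta)^{-1/2}$ for some constant $c$. If $z_0=0$ then
$c=0$, because $G$ is holomorphic at $0$. So $\a=0$ if the function $z$ is zero. If
$z_0\neq0$ then (\ref{ell}) gives
\begin{equation*}
  \Phi(t)=\left(\frac{\sqrt{z_0}+\mathrm i\sqrt t}{\sqrt{z_0}-\mathrm i\sqrt t}\right)^{c},
\end{equation*}
and since $\Phi$ is algebraic, $c$ is rational. We now let $a$ vary in a disc on which
$z\neq0$. The function $c=c_0(a)\sqrt{z(a)}$ is continuous, hence constant, and
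(\ref{rep}) sums to
\begin{equation*}
  \nu(p)=c\int_{x_-}^{x_+}\frac{p(x)\,dx}{\sqrt{f(x)}}\,,\qquad c\in\Q.
\end{equation*}
The integral is a logarithm of $[P_+-P_-]$, where the points
$P_\pm=(x_\pm,\sqrt{z(x_\pm)})$ lie on the fixed algebraic curve $y^2=z(x)$. Hence $\a$
has a positive multiple in $\Eg$, as was to be shown.

\subsection{Single-valued sections}\label{rational}
We show that \emph{a rational section over $A$, or over a hyperplane $f(\infty)=c$, is a
multiple of $[\infty'-\infty]$}, and that \emph{a rational section over a hyperplane
$f(a)=c$, with $a\in\C$, is an integer combination of $[\infty'-\infty]$ and
$[(a,\sqrt c)-\infty]$}.

The generic curve has the rational point $\infty$. A rational section is therefore
represented by a divisor on the variety of triples $(x,y,f)$ with $y^2=f(x)$. In the
first two cases we can solve this equation for the constant term of $f$, so the variety
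is an affine space. In the last case we write $f=f_1+(x-a)q$ with $q\in V_{m-1}$. Solving
for the constant term of $q$, we see that the part $x\neq a$ is open in an affine space.
On an open part of an affine space every divisor is principal. So the section is
represented by a divisor supported at infinity and, in the last case, over $x=a$.

\subsection{Branching along hyperplanes}\label{hyper}
We finish the proof of (\ref{main}). Let $\Lambda\subset\Bg$ be the group generated by
the finitely many branches of $s$. After replacing $s$ by a multiple, $\Lambda$ is a
lattice, and its elements extend as in Paragraph \ref{branch} along every component of
the branch locus. The finite monodromy group acts on $\Lambda\otimes\Q$ and preserves its
intersection with $\Eg\otimes\Q$. We choose an invariant complement to this intersection,
and we denote by $\Lambda'$ the set of points of $\Lambda$ in the complement. No non-zero
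element of $\Lambda'$ has a positive multiple in $\Eg$, and we must show that
$\Lambda'=0$.

If $s'\in\Lambda'$ and $\sigma$ is the monodromy around a hypersurface, then
$\sigma s'-s'\in\Lambda'$. By Paragraph \ref{kernel} this element is zero for a tangency
hypersurface. By Paragraph \ref{branch}, $\Lambda'$ therefore branches only along a
finite set $\mathcal H$ of hyperplanes of the form $f(a)=c$. Its monodromy factors through
the fundamental group of the complement of $\mathcal H$.

Suppose that there is a hyperplane $S\in\mathcal H$, with equation $f(a)=c$. Then some
non-zero $\a\in\Lambda'$ vanishes along $S$. If $a\in\C$, let $b_0,\dots,b_m$ be the
Taylor coefficients of $f$ at $a$, and let $N_j=\nu((x-a)^j)$. If $a=\infty$, let $b_i$
be the coefficient of $x^{m-i}$, and let $N_j=\nu(x^{g-1-j})$. In both cases we take
$t=b_0-c$, and (\ref{H}) gives
$\partial N_0/\partial b_{i+1}=\partial N_1/\partial b_i$. By Paragraph \ref{branch} the
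leading power of $t$ occurs in $N_0$ only. Taking $i=m-1$ we see that the leading term of
$\nu$ does not depend on $b_m$. This holds for every element of $\Lambda'$ which vanishes
along $S$.

Let $R\subset S$ be the line through the generic point $f_*$ on which only $b_m$ varies.
Its direction is $(x-a)^m$, or $1$ if $a=\infty$, so it meets every hyperplane of
$\mathcal H$ which is not parallel to $S$. It meets them in distinct points, because
$f_*$ is generic and the evaluations at three distinct points are linearly independent.
The same is then true for the parallel line $R_t$ in the hyperplane $S_t:f(a)=c+t$, for
small $t$. By Zariski's theorem, the fundamental group of the complement of a projective
hypersurface is generated by the loops in any line transversal to it
\cite[Ch.~4]{Dim}. So the fundamental group of the complement of $\mathcal H$ in $S_t$ is
generated by finitely many loops in $R_t$. We may take them to be translates of loops in
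$R$ which pass only through points where Paragraph \ref{branch} applies.

Let $\delta$ be the monodromy along one of these loops, and let $r$ be its order. It maps
an element of $\Lambda'$ which vanishes along $S$ to another such element, and the two
have the same leading term, since this term does not depend on $b_m$. We apply this to
$\a'=\delta\a-\a$. If $\a'$ were non-zero, the leading term of
$\a'+\delta\a'+\dots+\delta^{r-1}\a'$ would be $r$ times that of $\a'$, whereas this sum
is zero. So $\delta\a=\a$.

It follows that $\a$ is single-valued, hence rational, on $S_t$ for generic small $t$. By
Paragraph \ref{rational},
\begin{equation*}
  \a=n_1[\infty'-\infty]+n_2\bigl[(a,\sqrt{f(a)})-\infty\bigr]\qquad\text{on }S_t,
\end{equation*}
where the last term is absent if $a=\infty$. The same integers $n_1,n_2$ occur for
uncountably many $t$, so the equality holds identically on $A$. Thus $\a\in\Eg$, a
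contradiction.

We conclude that $\mathcal H$ is empty. Since $A$ is simply connected, the elements of
$\Lambda'$ are rational sections. By Paragraph \ref{rational} they belong to $\Eg$, so
$\Lambda'=0$. This proves (\ref{main}), and with it the main theorem.

\section{Exceptional \BT s in genus two}

\subsection{Lines on del Pezzo surfaces}
Let $g=2$, with $n=5$ or $n=6$ and with any $k$. We fix $C_2\in V_2$ and $C_4\in V_4$,
and we consider the solutions of
\begin{equation}\label{dP}
  f=W^2+U^3+C_2U^2+C_4U,\qquad\deg U=2,\quad\deg W=3.
\end{equation}
Read as an equation in $(x,U,W)$, this defines for general data a del Pezzo surface of
degree one. The polynomial solutions are its $240$ lines, which correspond to the roots
of $E_8$, see \cite{Shi}. Put $R=3U^2+2C_2U+C_4$, and take a solution for which $U$ has
distinct roots $\l_1,\l_2$ and $W$ is prime to $UR$. Differentiation of (\ref{dP}) gives
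\begin{equation}\label{ddP}
  q=2W\partial_qW+R\,\partial_qU.
\end{equation}
Since $W$ is prime to $R$, the right hand side is an isomorphism $V_3\times V_2\to V_6$.
So $U$ and $W$ are local algebraic functions of $f$. We claim that \emph{the section}
\begin{equation*}
  s=\bigl[(\l_1,W(\l_1))+(\l_2,W(\l_2))-\infty-\infty'\bigr]
\end{equation*}
\emph{belongs to $\Bg$}. Indeed, $\partial_q\l_r=-(\partial_qU)(\l_r)/U'(\l_r)$, and for
$p\in V_1$ the form $p\,\partial_qU\,dx/(UW)$ has no residue at infinity. Hence the sum in
(\ref{deriv}) equals
\begin{equation}\label{res}
  -\sum\Res_{U=0}\frac{p\,\partial_qU}{UW}\,dx
  =\sum\Res_{W=0}\frac{p\,\partial_qU}{UW}\,dx
  =\sum\Res_{W=0}\frac{pq}{UWR}\,dx,
\end{equation}
where we used (\ref{ddP}) in the last step. This depends only on $pq$, which proves the
claim. The corresponding \BT\ is explicit, being the composition of two one-point
translations.

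\subsection{Failure of completeness}
We show that \emph{for $C_2=C_4=3$, and for $f_0$ in a non-empty open set, no positive
multiple of a suitable such section $s$ lies in $\Eg$}. Equation (\ref{dP}) now reads
$f+1=W^2+(U+1)^3$. We write
\begin{equation*}
  U+1=(x-a)U_1,\qquad W=(x-a-\delta)W_1,
\end{equation*}
and we use $(a,\delta,U_1,W_1)$ as coordinates on $V_2\times V_3$ near the point
\begin{equation*}
  a=\delta=0,\qquad U_1=1-x,\qquad
  W_1=\begin{cases}x^2-x+2&\text{if }n=5,\\ \sqrt2\,x^2+1&\text{if }n=6.\end{cases}
\end{equation*}
At this point $f$ is monic of degree $n$, the polynomial $U=-(x^2-x+1)$ has distinct
roots and is prime to $W$, and $W_1$ is prime to $xU_1$.

For $\delta=0$ we have $f+1=(x-a)^2(W_1^2+(x-a)U_1^3)$. As in (\ref{ddP}), the map
$(U_1,W_1)\mapsto W_1^2+(x-a)U_1^3$ is a local isomorphism onto $V_4$. So $\delta=0$ is
mapped locally isomorphically onto the hypersurface $S\subset V_6$ on which $f+1$ has a
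double root. A local equation of $S$ is the critical value $t$ of $f+1$ near $a$, and
\begin{equation*}
  t=U_1(a)^3\delta^3+O(\delta^4).
\end{equation*}
Hence $U$ and $W$ are holomorphic in $t^{1/3}$ and in the coordinates along $S$. We take
for $A$ a level through a nearby point of $S$ at which $f$ is monic of degree $n$ and has
distinct roots. Since $\partial_0t=1$, the space $A$ is transversal to $S$, and these
levels form an open set. The hypersurface $S\cap A$ is not a hyperplane, because its
conormal $\mathrm{ev}_a$ varies.

We take $p=q=1$ in (\ref{deriv}) and (\ref{res}). Since $R=3(x-a)^2U_1^2$, the residue at
$x=a+\delta$ is a unit times $\delta^{-2}$, while all other terms stay bounded. So the
logarithm of $s$ contains a non-zero term in $t^{1/3}$. If $\sigma$ is the monodromy
around $S\cap A$, then $\sigma^2s-s$ has a non-zero logarithm which tends to zero, so it
has infinite order. By Paragraph \ref{curves}, $\sigma^2$ acts trivially on $\Eg$. Hence
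no positive multiple of $s$ belongs to $\Eg$.

\section{Concluding remarks}

For $g+k\geq8$ we have identified the group of algebraic \BT s of the Mumford systems
with the group of sections which have a multiple in $\Eg$. The multiple cannot be
dispensed with. For instance, the sections of order $3$ belong to $\Bg$, but some of them
have monodromy of order $3$ around the discriminant, so by Paragraph \ref{curves} they do
not belong to $\Eg$.

For the even Mumford system with its full family of brackets, $k=g+2$, the range is
sharp: the elementary maps are complete for all $g\geq3$ and are not complete for $g=2$.
For the brackets of \cite{KV}, $k=g$, they are complete for $g\geq4$ and not for $g=2$.
We have not decided the cases with $g\geq3$ and $g+k\leq7$, which include $g=k=3$. There
the argument of Paragraph \ref{burau} is not available, because the Burau representation
on at most six strands can have finite image. Nor do we know whether, in genus two, the
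sections obtained from (\ref{dP}) account for all exceptions.

\end{document}
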